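\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\opt}{\mathrm{opt}}

\title{The order of the giant rainbow component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colour the edges of $G(n,d/n)$ independently and uniformly with $\alpha n$ colours, and let $T$ be the order of the largest rainbow tree. Cooley, Do, Erde and Missethan determined $T$ near the critical point $d=1$ and asked for its value when $\alpha>0$ and $d>1$ are fixed. We show that $T/n$ converges to a constant given by an explicit variational formula, for every $\alpha$ when $d$ is large and for every $d$ when $\alpha$ is large. For all $\alpha>0$ and $d>1$ we show that $T$ is concentrated about its mean, and that it falls short by a linear amount of both the order of the giant component and the number of colours in it. This answers three further questions of the same authors. We also disprove their conjecture that rainbow tree counts are stochastically increasing in the number of colours.
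\end{abstract}

\section{Introduction}
\subsection{Motivation}
Colour each edge of the binomial random graph $G(n,p)$ with an element of $[c]$, all choices being uniform and independent, and write $G_c(n,p)$ for the result. A subgraph is \emph{rainbow} if no colour occurs on it twice. Spanning rainbow subgraphs of $G_c(n,p)$ have received much attention. Frieze and McKay \cite{FM} showed that a rainbow spanning tree appears as soon as the graph is connected and carries $n-1$ colours, and rainbow Hamilton cycles were studied by Bal and Frieze \cite{BF} and by Ferber and Krivelevich \cite{FK}, among others.

Less is known when the average degree is bounded. By a theorem of Erd\H{o}s and R\'enyi \cite{ER}, for $d>1$ the largest component $L_1$ of $G(n,d/n)$ whp\footnote{That is, with probability $1-o(1)$ as $n\to\infty$.} has order $(\gamma(d)+o(1))n$, where $\gamma(d)$ is the survival probability of a $\Po(d)$ branching process, and all other components have logarithmic order. Cooley, Do, Erde and Missethan \cite{CDEM} proposed the order $T$ of the largest rainbow tree as the coloured counterpart of $|V(L_1)|$, and described its emergence.

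\begin{theorem}[\cite{CDEM}]\label{t:CDEM}
Let $\alpha>0$, $c=\alpha n$ and $p=\frac{1+\eps}{n}$.
\begin{enumerate}[(a)]
\item If $\eps\to0$ and $\eps^3n\to\infty$, then whp $T=(2+o(1))\eps n$.
\item\label{i:linear} If $\eps>0$ is a small constant, then whp $T\ge\left(\frac{\alpha}{\alpha+1}\eps-O(\eps^2)\right)n$.
\end{enumerate}
\end{theorem}

Bell and Frieze later found the correct leading constant in (\ref{i:linear}).

\begin{theorem}[\cite{BeF}]
Let $\alpha>0$, $c=\alpha n$ and $p=\frac{1+\eps}{n}$, where $\eps>0$ is a small constant. Then whp $T=\left(1+O(\eps\log(1/\eps))\right)2\eps n$.
\end{theorem}

In both theorems the colours cost only a vanishing fraction of the giant component as $\eps\to0$. The main problem left open in \cite[Question 5.1]{CDEM} is to determine $T$ in the \emph{sparse regime}, where $c=\alpha n$ and $p=d/n$ for fixed $\alpha>0$ and $d>1$. That question suggests two candidates for the answer: the number of colours in $L_1$ when $\alpha$ is small, and the order of $L_1$ when $\alpha$ is large. It is also asked in \cite[Question 5.2]{CDEM} whether $T$ is concentrated. To our knowledge neither the limit of $T/n$ nor concentration has been established for any pair $(\alpha,d)$.

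The difficulty lies in connectivity. A largest rainbow \emph{forest} is a largest common independent set of two matroids. In a tree, however, giving up one edge can mean giving up everything behind it, which changes the competition for many other colours.

\subsection{Main results}
Our formula is stated in terms of a recursion on distributions. Put $\lambda=\frac{d}{2\alpha}$ and $x^+=\max\{x,0\}$. Given a probability measure $\mu$ on $[0,\infty)\times[0,\infty]$, define random variables
\begin{equation}\label{e:rec}
\begin{aligned}
w&=g'+g''-\min\{b',b''\}, & y&=\max\{0,w_1,\dots,w_N\},\\
s&=1+\sum_{j=1}^{D}(g_j-y_j)^+, & b&=\min_{1\le j\le D}\big(b_j+(y_j-g_j)^+\big).
\end{aligned}
\end{equation}
Here $(g',b')$, $(g'',b'')$ and the $(g_j,b_j)$ have law $\mu$, the $w_j$ are copies of $w$, the $y_j$ are copies of $y$, $N\sim\Po(\lambda)$ and $D\sim\Po(d)$. All these inputs are independent, and $\min\emptyset=\infty$. Let $\mu'$ be the law of $(g,b)$, where $g=\min\{s,b\}$, and let
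\[
\Phi(\mu)=\E(s-b)^++\alpha\,\E y-d\,\E(w-y)^+ .
\]
For $\theta\in[0,1]$ let $\mu_0$ be the point mass at $(\theta,\theta)$ and let $\mu_{t+1}=\mu_t'$. If $\mu_t$ converges in total variation to a measure $\mu$ whose first coordinate has finite mean, we write $\Phi_\theta=\Phi(\mu)$. Whenever $\Phi_\theta$ appears below, its existence is part of the assertion.

\begin{theorem}\label{t:main}
For every $\beta>0$ there is a $K$ such that the following holds. Let $\alpha\ge\beta$ and $d\ge1+\beta$ satisfy $\max\{\alpha,d\}\ge K$. Then whp the largest rainbow tree in $G_{\alpha n}\left(n,\frac dn\right)$ has order $(\rho+o(1))n$, where
\[
\rho=\min_{0\le\theta\le1}\Phi_\theta\quad\text{if }\alpha<2,\qquad\qquad\rho=\Phi_0\quad\text{if }\alpha\ge2 .
\]
\end{theorem}

The parameter $\theta$ is the price of a typical colour, measured in vertices. Theorem~\ref{t:main} covers every $\alpha$ when $d$ is large, including the case $c=n$, and every $d>1$ when $\alpha$ is large. For the latter we have an explicit condition, which holds for example when $\alpha=5$ and $d=3$.

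\begin{theorem}\label{t:many}
Let $\alpha>0$ and $d>1$ satisfy
\begin{equation}\label{e:cond}
d\left(1+\frac d\alpha\right)\left(1-\gamma\big(de^{-d/(2\alpha)}\big)\right)<1 .
\end{equation}
Then whp the largest rainbow tree in $G_{\alpha n}\left(n,\frac dn\right)$ has order $(\Phi_0+o(1))n$.
\end{theorem}

We do not determine the limit for the remaining parameters. The next two results, however, hold throughout the sparse regime. The first answers \cite[Question 5.2]{CDEM}, and the second rules out both candidates in \cite[Question 5.1]{CDEM}.

\begin{theorem}\label{t:conc}
Let $\alpha>0$ and $d>1$. Then in $G_{\alpha n}\left(n,\frac dn\right)$ whp $T=(1+o(1))\E T$.
\end{theorem}

\begin{theorem}\label{t:gap}
Let $\alpha>0$ and $d>1$, and let $c(L_1)$ be the number of colours on the giant component of $G_{\alpha n}\left(n,\frac dn\right)$. There is a $\zeta>0$ such that whp $T\le\min\{|V(L_1)|,c(L_1)\}-\zeta n$.
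\end{theorem}

Finally, \cite[Conjecture 5.3]{CDEM} asserts that, in a uniformly coloured graph, the number of rainbow trees of a given order is stochastically increasing in the number of colours. This is false.

\begin{proposition}\label{p:mono}
There are a graph $G$ and an integer $r$ such that the probability that all trees of order five in $G$ are rainbow is larger under a uniform colouring with $r$ colours than with $r+1$ colours.
\end{proposition}

\subsection{Proof outline and key ideas}
We first remove the connectivity constraint, by showing that any rainbow forest with large components can be turned into a single tree at a small cost. Sprinkling alone does not achieve this: setting aside an $\eta$-fraction of the edges cuts the forest into parts of order about $1/\eta$, which may be too small for those edges to rejoin. Instead we sacrifice a few whole parts at random and use their colours to link the others by short paths. This makes the parts as large as we like, independently of $\eta$. Theorem~\ref{t:conc} follows quickly.

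For Theorems~\ref{t:main} and~\ref{t:many} we find a \emph{core}, consisting of a set $A$ of vertices and a set $B$ of colours, such that the other colours interact only within small clusters. Suppose that a tree uses a set $F$ of edges from the clusters, and that these cover $u$ vertices outside $A$. Then its order is at most
\[
\min\{|A|+u,\ |B|+|F|+1\}.
\]
We show that the core is flexible enough for this bound to be nearly attained. The two terms favour different choices of $F$, and balancing them by the minimax theorem produces $\theta$. For fixed $\theta$ each cluster can be optimised by dynamic programming, which gives \eqref{e:rec}.

The division into a flexible core and small clusters follows the work of Anastos and Frieze \cite{AF} and Anastos \cite{An} on the longest cycle in $G(n,d/n)$ for large $d$. With independent edge costs in place of the $y_j$, the equations for $s$ and $b$ are a form of the cavity equations for minimum-cost subtrees, see \cite{Al,Ba}, and $\Phi$ is a Bethe functional in the sense of \cite{MM}. We derive everything we need about them directly.

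\subsection{Outline of the paper}
Section~\ref{s:prelim} contains standard facts about sparse random graphs. In Section~\ref{s:merge} we merge forests into trees and deduce Theorem~\ref{t:conc}. Theorems~\ref{t:main} and~\ref{t:many} are proved in Section~\ref{s:main}, and Theorem~\ref{t:gap} and Proposition~\ref{p:mono} in Section~\ref{s:obs}. Section~\ref{s:disc} lists some open problems.

\section{Preliminaries}\label{s:prelim}
\subsection{Asymptotics}
Throughout, $\alpha>0$ and $d>1$ are fixed, $c=\alpha n$ and, except in Proposition~\ref{p:mono}, $G=G_c(n,d/n)$. Rounding is suppressed where it has no effect.

\subsection{The incidence graph}
The \emph{incidence graph} $I(G)$ has three kinds of \emph{nodes}, namely the vertices, edges and colours of $G$. Each edge is adjacent to its two ends and to its colour.

Let $\TT$ be the random rooted tree with the same three kinds of nodes in which every edge has two vertices and one colour as neighbours, every vertex has $\Po(d)$ edges as children, and every colour has $\Po(\lambda)$ edges as children, independently. We write $v_0$, $e_0$ or $i_0$ for the root according to whether it is a vertex, an edge or a colour, and we regard $\TT$ as the incidence graph of a coloured forest. The usual comparison of neighbourhoods with a branching process (see e.g.\ \cite{vdH}) gives the following.

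\begin{lemma}\label{l:local}
Let $f(x)$ be a bounded function of the ball of some fixed radius about the node $x$. Then, with sums over the vertices, edges and colours of $G$ respectively,
\[
\frac1n\sum_v f(v)\to\E f(v_0),\qquad\frac1n\sum_e f(e)\to\frac d2\,\E f(e_0),\qquad\frac1n\sum_i f(i)\to\alpha\,\E f(i_0)
\]
in probability. This remains true if the vertices carry independent, identically distributed marks.
\end{lemma}

In particular, for fixed $R$, whp only $o(n)$ nodes of $I(G)$ lie within distance $R$ of a cycle of length at most $R$. Being a local limit, $\TT$ satisfies the \emph{mass transport principle} \cite{AL}: if the nodes carry integrable charges, then the \emph{mean charge}
\[
\E(\text{charge of }v_0)+\frac d2\,\E(\text{charge of }e_0)+\alpha\,\E(\text{charge of }i_0)
\]
does not change when charge is redistributed within finite sets of nodes by a rule independent of the root.

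\subsection{The giant component}
\begin{lemma}\label{l:giant}
Let $\delta>0$.
\begin{enumerate}[(a)]
\item\label{i:small} If $\ell$ is large enough, then whp at most $\delta n$ vertices outside $L_1$ lie in components of order greater than $\ell$.
\item\label{i:ui} There is a $\xi>0$ such that whp every set of at most $\xi n$ vertices and colours is incident with at most $\delta n$ edges.
\item\label{i:paths} There is a $\kappa>0$ such that whp any two disjoint subsets of $V(L_1)$ of size at least $\delta n$ are joined by $\kappa n$ edge-disjoint paths.
\end{enumerate}
\end{lemma}

Part (\ref{i:small}) follows from Lemma~\ref{l:local} and the order of $L_1$. Part (\ref{i:ui}) holds because the degrees in $I(G)$ have bounded second moments. Part (\ref{i:paths}) follows by Menger's theorem from a result of Luczak and McDiarmid \cite{LM} (see also \cite[Theorem 3.9]{BJR}): for some $\kappa>0$, whp every partition of $V(L_1)$ into two parts of size at least $\delta n$ is crossed by at least $\kappa n$ edges.

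\subsection{Rainbow forests}
An \emph{$\ell$-forest} is a rainbow forest all of whose components have at least $\ell$ edges. Let $T_\ell(G)$ be the largest number of edges in an $\ell$-forest of $G$.

The edges of an $\ell$-forest can be partitioned into subtrees with between $\ell$ and $3\ell$ edges, which we call \emph{pieces}. Indeed, in a rooted tree with more than $3\ell$ edges, take a lowest vertex with at least $\ell$ edges below it. Some union of the branches below this vertex has between $\ell$ and $2\ell$ edges, and we can split it off and continue. Every union of pieces is again an $\ell$-forest. Consequently, adding, deleting or recolouring one edge changes $T_\ell$ by at most $3\ell$.

\section{Proof of Theorem \ref{t:conc}}\label{s:merge}

\begin{proposition}\label{p:merge}
For every $\delta>0$ there is an $\ell$ such that whp every rainbow subgraph of $G$ has at most $T+\delta n$ vertices in components of order greater than $\ell$.
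\end{proposition}

\begin{proof}
The number of such vertices is at most $(1+1/\ell)T_\ell(G)$. So it suffices to show, for $0<\delta<1/2$ and large $\ell$, that whp $T\ge T_\ell(G)-30\delta n$.

Take $\kappa$ from Lemma~\ref{l:giant}(\ref{i:paths}), let $L=\lceil2d/\kappa\rceil$, and choose $h$ with $\PP\big(\mathrm{Bin}(h,\delta^L/2)\le1\big)\le\delta$. Then choose $\ell$ large, $\eta$ small and $M$ large, in this order. Order the edges of $G$ at random and let $G'$ consist of all but the last $\eta n$. We first show that whp
\begin{equation}\label{e:boost}
T_M(G')\ge T_\ell(G)-27\delta n .
\end{equation}

Cut a largest $\ell$-forest of $G$ into pieces, and discard those that lie outside $L_1$ or are not contained in $G'$. By Lemma~\ref{l:giant}(\ref{i:small}), and since $3\ell\eta\le\delta$, the remaining forest $F$ has at least $T_\ell(G)-2\delta n$ edges. It has at most $n/\ell$ pieces and, being acyclic, at most $n/\ell$ \emph{shared} vertices, that is, vertices lying in more than one piece.

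A \emph{link} of a piece $Q$ is a rainbow path in $G'$ of length between $1$ and $L$ which starts in $Q$, ends in $V(F)$, and contains no edge of $F$ and no shared vertex. Fix a maximal family of links with pairwise disjoint colour sets in which no piece has more than $h$ links. From now on we consider only links in this family.

\begin{claim}\label{c:links}
The pieces with fewer than $h$ links contain at most $3\delta n$ edges in total.
\end{claim}

\begin{proof}
Otherwise we can split these pieces into two groups, each containing at least $\delta n$ unshared vertices. These two vertex sets are joined by $\kappa n$ edge-disjoint paths in $G$. Since $e(G)\le dn$, at least half of the paths have length at most $L$.

Discard each path that leaves $G'$, contains a shared vertex, or uses one of the at most $hLn/\ell$ colours on links. By Lemma~\ref{l:giant}(\ref{i:ui}) and the choice of $\ell$ and $\eta$, this removes at most $\kappa n/4$ paths. A short path that is not rainbow gives a short cycle in $I(G)$, so there are only $o(n)$ of these. Hence some short rainbow path survives.

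This path runs from a piece $Q$ with fewer than $h$ links to a different piece. Its segment from the last vertex in $Q$ to the next vertex in $V(F)$ can be added to the family, contradicting maximality.
\end{proof}

Now \emph{sacrifice} each piece independently with probability $\delta$, and \emph{keep} it otherwise. A link is \emph{usable} if the piece in which it ends is kept and every piece containing one of its colours is sacrificed. The union $H$ of the kept pieces and their usable links is rainbow.

Let $Q$ be a piece with $h$ links which is not close to a short cycle of $I(G)$, where `close' and `short' refer to a large constant depending on $\ell$ and $L$. Each of the conditions defining usability of a link of $Q$ concerns one piece. We reach that piece from $Q$ by a walk in $I(G)$ which either follows the link to its end, or follows it to one of its edges and passes through the colour of that edge to $F$. Each such walk contains an incidence of a link edge that is used by none of the others. If two of the walks ended in the same piece, or one ended in $Q$, we would therefore obtain a short closed walk using some incidence exactly once, and hence a short cycle. So the pieces concerned are distinct from each other and from $Q$. Given that $Q$ is kept, its links are thus usable independently, each with probability at least $\delta^L/2$.

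Call a piece \emph{good} if it is kept and has at least two usable links. By Claim~\ref{c:links} and the choice of $h$, the expected number of edges in pieces that are not good is at most $5\delta n+o(n)$. Fix an outcome in which this number is at most $6\delta n$.

Consider a component of $H$ which is a tree. Its links form a multigraph on its pieces. This multigraph is acyclic, since a cycle would give a closed walk in the component that traverses some edge exactly once. It has at least twice as many edges as there are good pieces, so fewer than half of the pieces in the component are good. Hence the good pieces in tree components of $H$ contain at most $18\delta n$ edges. The components of order at most $M$ which are not trees contain $o(n)$ vertices in total. So the components of order greater than $M$ contain at least $e(F)-25\delta n$ edges of $F$, and taking a spanning forest of them proves \eqref{e:boost}.

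It remains to show that whp $T\ge T_M(G')-3\delta n$. Condition on $G'$; we may assume that $T_M(G')\ge4\delta n$. Take a largest $M$-forest of $G'$ and remove pieces containing between $\delta n$ and $\delta n+3M$ edges in total. The result $F'$ has at least $2\delta n$ vertices and at most $n/M$ components, and it misses at least $\delta n$ colours.

Reveal the last $\eta n$ edges one at a time. Each is a uniformly random new pair with a uniformly random colour. Add it to $F'$ if it joins two components and its colour is not yet used. At most $n/M$ edges are ever added, so at least $\delta n/2$ colours stay unused. As long as the largest component misses $\delta n$ vertices of $F'$, at least $\delta^2n^2$ pairs join different components, and so the next edge is added with probability at least $\delta^3/(3\alpha)$. Since $M>6\alpha/(\eta\delta^3)$, whp this cannot be the case at every step. Hence whp some component eventually contains all but $\delta n$ vertices of $F'$, as required.
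\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conc}]
Given $\delta>0$, take $\ell$ from Proposition~\ref{p:merge}. Then whp $T_\ell-\delta n\le T\le\max\{T_\ell+1,\ell\}$. Resampling the state of one pair of vertices changes $G$ with probability at most $2d/n$, and changes $T_\ell$ by at most $3\ell$. So $T_\ell$ has variance $O(n)$ by the Efron--Stein inequality \cite{BLM}, and whp $|T-\E T_\ell|\le2\delta n$. As $0\le T\le n$ and $\delta$ is arbitrary, $(T-\E T)/n\to0$ in probability. Finally, $\E T=\Omega(n)$ by Theorem~\ref{t:CDEM}(\ref{i:linear}) and monotonicity in $p$.
\end{proof}

\section{Proofs of Theorems \ref{t:main} and \ref{t:many}}\label{s:main}

\subsection{Cores and clusters}
A \emph{core} of a coloured graph is a pair $(A,B)$, where $A$ is a set of vertices and $B$ is a set of colours, such that every edge with a colour in $B$ has both ends in $A$. These edges are \emph{clean} and all others are \emph{dirty}. \emph{Clusters} are the classes of the equivalence relation on dirty edges generated by sharing a colour or sharing a vertex outside $A$.

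A \emph{selection} is a rainbow set $F$ of dirty edges, oriented so that every vertex of $V(F)\setminus A$ has in-degree exactly one. Put $u(F)=|V(F)\setminus A|$. For $\theta\in[0,1]$ the \emph{value} of $F$ is $\theta|F|+(1-\theta)u(F)$. In other words, an edge earns $\theta$ if it points into $A$, and $1$ otherwise. Selections in different clusters can be combined freely. Let $\opt_\theta(\cC)\in[0,|\cC|]$ be the largest value of a selection in the cluster $\cC$, and in a finite graph let
\begin{equation}\label{e:Psi}
\Psi_\theta=(1-\theta)|A|+\theta|B|+\sum_{\cC}\opt_\theta(\cC)=\max_F\Big((1-\theta)\big(|A|+u(F)\big)+\theta\big(|B|+|F|\big)\Big).
\end{equation}

A \emph{local core} is a sequence of rules $(A_R,B_R)_{R\ge1}$, each defining a core, with the following properties. For each $R$, membership of a node is determined by a ball of bounded radius about it in the incidence graph, possibly with independent marks on the vertices. On $\TT$ the sets $A_R$ and $B_R$ decrease to a core $(A,B)$ for which the cluster $\cC_0$ of $e_0$ satisfies $\E|\cC_0|<\infty$. Here $\cC_0=\emptyset$ if $e_0$ is clean. With the convention $0/0=0$, put
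\[
\psi_\theta=(1-\theta)\PP(v_0\in A)+\theta\alpha\,\PP(i_0\in B)+\frac d2\,\E\frac{\opt_\theta(\cC_0)}{|\cC_0|}.
\]

\begin{lemma}\label{l:upper}
Fix a local core and $\delta>0$. If $R$ is large enough, then whp the core $(A_R,B_R)$ of $G$ satisfies $|\Psi_\theta-\psi_\theta n|\le\delta n$ for all $\theta\in[0,1]$. Moreover, whp $T\le(\min_\theta\psi_\theta+o(1))n$.
\end{lemma}

\begin{proof}
On $\TT$ the clusters of $(A_R,B_R)$ are contained in those of $(A,B)$, and so are finite. By Lemma~\ref{l:local}, whp all clusters of $G$ have size $o(n)$, and $\Psi_\theta/n$ converges in probability to the analogue of $\psi_\theta$ for $(A_R,B_R)$. This analogue tends to $\psi_\theta$ as $R\to\infty$ by bounded convergence. Both limits are uniform in $\theta$, since all these functions are Lipschitz in $\theta$ with a constant that is whp bounded.

A rainbow tree which avoids $A_R$ lies within one cluster. If a largest rainbow tree contains a vertex of $A_R$, orient it away from this vertex. Its dirty edges then form a selection $F$ with $T\le|A_R|+u(F)$ and $T\le|B_R|+|F|+1$. By \eqref{e:Psi}, $T\le\Psi_\theta+1$ for every $\theta$.
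\end{proof}

To evaluate $\psi_\theta$ we run the recursion \eqref{e:rec} on $\TT$. For each edge $e$ and each end $v$ of $e$, start with the \emph{message} $(g_{v\to e},b_{v\to e})=(\theta,\theta)$. In each round, compute for every edge $e=uv$
\[
w_e=g_{u\to e}+g_{v\to e}-\min\{b_{u\to e},b_{v\to e}\},\qquad y_e=\max\big(\{0\}\cup\{w_f:f\ne e\text{ has the colour of }e\}\big),
\]
and then replace all messages simultaneously using
\[
s_{v\to e}=1+\sum_{f=xv,\ f\ne e}(g_{x\to f}-y_f)^+,\qquad b_{v\to e}=\min_{f=xv,\ f\ne e}\big(b_{x\to f}+(y_f-g_{x\to f})^+\big),
\]
and $g_{v\to e}=\min\{s_{v\to e},b_{v\to e}\}$. Define $s_v$ and $b_v$ in the same way but using all edges at $v$, and for a colour $i$ let $y_i$ be the maximum of $0$ and the $w_f$ of all edges of colour $i$.

A message depends only on the part of $\TT$ behind it, so after $t$ rounds the messages into $e_0$ have law $\mu_t$. By induction $b_{v\to e}\ge\theta$ at all times. Since $s_{v\to e}\ge1$, if $b_{v\to e}=\theta$ then also $g_{v\to e}=\theta$.

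\begin{lemma}\label{l:bethe}
Fix a local core and $\theta\in[0,1]$. Suppose that almost surely every message is eventually constant, and that the limiting messages satisfy the following.
\begin{enumerate}[(M1)]
\item $\E g_{v\to e_0}<\infty$ for the ends $v$ of $e_0$.
\item If $v\in A$, then $b_v=\theta$, and $g_{v\to e}=b_{v\to e}=\theta$ for every dirty edge $e$ at $v$.
\item If $i\in B$, then, summing over the edges $e=uv$ of colour $i$,
\[
y_i+\sum_{e}\Big((g_{u\to e}-y_e)^++(g_{v\to e}-y_e)^+-2(w_e-y_e)^+\Big)=\theta .
\]
\end{enumerate}
Then $\Phi_\theta$ exists and equals $\psi_\theta$.
\end{lemma}

\begin{proof}
The existence of $\Phi_\theta$ is immediate. Consider a cluster $\cC$, and split each vertex of $A$ into separate leaves, one for each edge of $\cC$ at it. This gives a tree with $|\cC|$ edge nodes and $2|\cC|+1$ other nodes. We credit the earnings of a selected edge to its head. For a neighbour $x$ of an edge node $e$, let $m_{x\to e}$ be the largest value obtainable in the branch at $e$ containing $x$ when $e$ is not selected.

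We claim that selecting $e$ changes this optimum by $g_{x\to e}$ if $x$ is the head of $e$, by $g_{x\to e}-b_{x\to e}$ if $x$ is its tail, and by $-y_e$ if $x$ is its colour. For leaves from $A$ the changes are $\theta$ and $0$, in agreement with (M2). We continue by induction, measuring gains relative to selecting no edge at $x$.

If $x$ is a colour, then selecting another edge $f$ of this colour with its better orientation gains $w_f$, and the claim follows. Let $x$ be a vertex outside $A$, and write $s=s_{x\to e}$ and $b=b_{x\to e}$. If $e$ points to $x$, then each other edge $f=xz$ may point away from $x$, and the best total gain is $s$. If $e$ points away from $x$, then one such $f$ must point to $x$ instead. This costs
\[
(g_{z\to f}-y_f)^+-(g_{z\to f}-b_{z\to f}-y_f)=b_{z\to f}+(y_f-g_{z\to f})^+,
\]
so the best gain is $s-b$. If $e$ is not selected, the best gain is $(s-b)^+$. The two differences are $\min\{s,b\}$ and $\min\{s,b\}-b$, which proves the claim.

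Let $m_e$ be the sum of the three numbers $m_{x\to e}$. The same computations give, for every edge node $e$ and every other node $x$,
\[
\opt_\theta(\cC)=m_e+(w_e-y_e)^+\qquad\text{and}\qquad\opt_\theta(\cC)=\phi_x+\sum_{e\sim x}(m_e-m_{x\to e}).
\]
Here $\phi_x=(s_x-b_x)^+$ for a vertex outside $A$, $\phi_x=y_x$ for a colour, and $\phi_x=(w_e-y_e)^+$ for a leaf from $A$ on the edge $e$. Summing the second identity over $x$ and subtracting twice the sum of the first over $e$, we obtain
\begin{equation}\label{e:cluster}
\opt_\theta(\cC)=\sum_x\phi_x-2\sum_{e\in\cC}(w_e-y_e)^+ .
\end{equation}

Now give charge $(s_v-b_v)^+$ to each vertex of $\TT$, charge $y_i$ to each colour and charge $-2(w_e-y_e)^+$ to each edge. These are integrable by (M1), and the mean charge is $\Phi_\theta$. By (M2), a vertex $v\in A$ has charge $1-\theta+\sum_{e=xv}(g_{x\to e}-y_e)^+$. Let it keep $1-\theta$ and pass each term of the sum to the corresponding edge. If $e=xv$ is dirty, then $w_e=g_{x\to e}$ because $b_{x\to e}\ge\theta$, so the term passed is $(w_e-y_e)^+$.

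By (M3), each colour in $B$ together with its edges now holds charge $\theta$. By \eqref{e:cluster}, each cluster together with its colours and its vertices outside $A$ holds charge $\opt_\theta(\cC)$. The remaining nodes outside $A$ are isolated and have charge zero. By the mass transport principle the mean charge is $\psi_\theta$.
\end{proof}

\subsection{The regime of many colours}

\begin{proof}[Proof of Theorem \ref{t:many}]
Call an edge \emph{solitary} if no other edge has its colour. Let $A_R$ be the set of vertices in those components of the graph of solitary edges which have order greater than $R$, and let $B_R$ be the set of colours on these components. On $\TT$, the limit $A$ consists of the vertices in infinite solitary components. We take $\theta=0$.

Root $\TT$ at $e_0$, and call a vertex \emph{open} if no infinite path of solitary edges descends from it. This has probability $q=1-\gamma(de^{-\lambda})$. The \emph{successors} of a vertex $v$ are, for each child edge $f$ of $v$, the other end of $f$ and both ends of every other edge with the colour of $f$. Conditioning on $v$ being open only removes, from the Poisson process of its child edges, the solitary ones whose other end is not open. So an open vertex has on average
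\[
qd(1+2\lambda)=qd(1+d/\alpha)
\]
open successors, and the open successors form a Galton--Watson process. By \eqref{e:cond} this process is subcritical.

Start this process from the ends of $e_0$ and of the other edges of its colour. It inspects a set of edges of finite expected size. This set contains $\cC_0$, since every vertex outside $A$ is open. Hence we have a local core.

A solitary edge always has $y_e=0$. By induction, a vertex which is not open therefore sends the message $(0,0)$ to its parent in every round. It follows that the messages into $e_0$ are eventually constant, and that each $g_{v\to e_0}$ is at most the number of open vertices inspected. This gives (M1). A dirty edge at a vertex of $A$ is not solitary, which gives (M2). If $e=uv$ is clean, then one of the two messages into $e$ is $(0,0)$, so its colour $i$ has $y_i=w_e=g_{u\to e}+g_{v\to e}$, and (M3) holds. By Lemmas~\ref{l:upper} and~\ref{l:bethe}, $\psi_0=\Phi_0$ and whp $T\le(\Phi_0+o(1))n$.

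For the lower bound, let $\delta>0$, take $\ell$ from Proposition~\ref{p:merge}, and let $R\ge\ell$ be large. Whp all but $o(n)$ dirty edges of $G$ lie in clusters containing no cycle. Choose an optimal selection in each of these clusters, and let $F$ be their union. Following edges of $F$ backwards from any vertex of $V(F)\setminus A_R$ leads to $A_R$. So $F$ and the clean edges form a rainbow subgraph on $|A_R|+u(F)=\Psi_0-o(n)$ vertices, all of whose components have order greater than $\ell$. By Proposition~\ref{p:merge} and Lemma~\ref{l:upper}, whp $T\ge(\Phi_0-3\delta)n$.
\end{proof}

\subsection{The regime of large degree}
When $d$ is large compared with $\alpha$ there are almost no solitary edges, and we need a different core.

\begin{theorem}\label{t:dense}
For every $\beta\in(0,1)$ there is a $d_0$ such that the conclusion of Theorem~\ref{t:main} holds for all $\alpha\ge\beta$ and $d\ge d_0$.
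\end{theorem}

Throughout this subsection $\alpha\ge\beta$, and $d$ is large in terms of $\beta$. If $\alpha<100$, put $\pi=\beta/2$ and $\nu=\pi^2d/200$, and call all vertices and colours \emph{eligible}. If $\alpha\ge100$, put $\pi=1$ and $\nu=d$, and call only the vertices eligible. Let $k=\nu/2$.

Mark each vertex as an \emph{anchor} independently with probability $\pi$. An edge $e$ incident with an eligible node $x$ is \emph{anchored for $x$} if all its ends other than $x$ are anchors. In $\TT$, the number of anchored child edges of an eligible node is Poisson with mean at least $\nu$. We say that $e$ is \emph{spoilt for $x$} by a set $Z$ if some non-backtracking walk of length at most six in the incidence graph, beginning with $x,e$, ends in $Z$.

Let $Z_0=\emptyset$. Obtain $Z_{R+1}$ from $Z_R$ by adding every eligible node with fewer than $k$ anchored edges that are not spoilt by $Z_R$, and let $Z=\bigcup_RZ_R$. Let $A_R$ be the set of vertices outside $Z_R$, and let $B_R$ be the set of colours outside $Z_R$ which appear on no edge meeting $Z_R$. Then $(A_R,B_R)$ is a core, and the definition of spoiling gives the following.
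\begin{enumerate}[(D1)]
\item Every vertex of $A_R\setminus Z_{R+1}$ is joined to anchors by at least $k$ clean edges.
\item If $\alpha<100$, then every colour of $B_R\setminus Z_{R+1}$ appears on at least $k$ edges both of whose ends are anchors incident with no dirty edge.
\end{enumerate}
On $\TT$ the same statements hold for all vertices and colours of the limiting core $(A,B)$.

A \emph{block} is a class of the equivalence relation on dirty edges generated by sharing a colour or any vertex. Every cluster lies within a block.

\begin{claim}\label{c:blocks}
In $\TT$, the block of $e_0$ with respect to $(A,B)$ has finite expected size. Moreover, the probability that there is a node of $Z$ within distance three of the root is at most $e^{-\nu/30}$.
\end{claim}

\begin{proof}
A \emph{chain} is a finite set $W\subseteq Z$ which, together with the root, becomes connected when nodes at distance at most eight are joined. Call an eligible node \emph{weak} if it has fewer than $k+3$ anchored edges.

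If $x\in Z_{R+1}\setminus Z_R$ is not weak, then three different branches at $x$ contain nodes of $Z_R$ within distance six of $x$. Adding such nodes repeatedly, we can extend any chain to a chain $W$ in which every node that is not weak has members of $W$ in three different branches. This process terminates because the index $R$ decreases.

Let $m=|W|$, and consider the smallest subtree containing $W$ and the root. It has at most $8m$ links between adjacent nodes. The members of $W$ that are not weak have degree at least three in it, and its leaves other than the root are weak members of $W$. Counting leaves shows that at least $m/2$ members of $W$ are weak.

Put $\Lambda=\max\{d,\lambda,3\}$. There are at most $4^N$ rooted plane trees with $N+1$ nodes, and each has on average at most $\Lambda^N$ embeddings in $\TT$ at the root. By the Mecke formula for Poisson processes, given such an embedding, the child edges outside it still form independent Poisson processes. So any $m/2$ specified eligible nodes are all weak with probability at most $\PP(\Po(\nu)<k+3)^{m/2}\le e^{-\nu m/20}$. Since $\Lambda=O(\nu)$, with a constant depending only on $\beta$, the probability that there is a chain of size at least $j\ge1$ is at most
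\[
\sum_{m\ge j}\sum_{N\le8m}2^{N+1}(4\Lambda)^Ne^{-\nu m/20}\le e^{-\nu j/30}.
\]
The case $j=1$ gives the second assertion.

Every dirty edge is within distance three of $Z$. So if the block of $e_0$ contains an edge at distance at least $8j$ from $e_0$, where $j\ge0$, then there is a chain of size at least $j+1$. The size of the ball of radius $r\geq 1$ has second moment at most $(4\Lambda)^{2r}$. By the Cauchy--Schwarz inequality, the expected size of the block is at most $\sum_{j\ge0}e^{-\nu(j+1)/60}(4\Lambda)^{8j+8}$, which is finite.
\end{proof}

Thus we have a local core. By Claim~\ref{c:blocks} and Lemma~\ref{l:local}, for each fixed $R$, whp $G$ has at most $\beta n/8$ dirty edges and $|Z_R|\le\beta n/8$. In particular, whp
\begin{equation}\label{e:B}
|B_R|\ge c-\beta n/4 .
\end{equation}

\begin{claim}\label{c:flat}
We have $\psi_0=\Phi_0$. If $\alpha<100$, then $\psi_\theta=\Phi_\theta$ for all $\theta\in[0,1]$.
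\end{claim}

\begin{proof}
We show by induction that every message from a vertex of $A$ equals $(\theta,\theta)$ in every round. If this holds in one round, then all clean edges $f$ have $w_f=\theta$ and $y_f\le\theta$. By (D1) each $v\in A$ has at least two clean edges, so in the next round $b_{v\to e}=\theta$ for every edge $e$ at $v$, and hence $g_{v\to e}=\theta$. In the same way $b_v=\theta$, so (M2) holds.

A message from a vertex outside $A$ is computed within a finite cluster whose inputs are constant. It is therefore eventually constant, and its first coordinate is at most the size of the cluster. This gives (M1). Finally, (M3) is trivial if $\theta=0$. If $\alpha<100$, then by (D2) every $i\in B$ has at least two edges, so $y_i=y_e=\theta$ for each of them and (M3) again holds. The claim follows from Lemma~\ref{l:bethe}.
\end{proof}

The flexibility of the core comes from the following expansion properties.

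\begin{claim}\label{c:exp}
There is a $\sigma>0$, with $\sigma=1$ if $\alpha\ge100$, such that whp the following hold for all sets $X$ of vertices and $Y$ of colours.
\begin{enumerate}[(E1)]
\item If $|X|,|Y|\le m$, where $1\le m\le\sigma n$, then fewer than $km/2$ edges have an end in $X$ and a colour in $Y$.
\item If $\alpha<100$ and $|X|,|Y|\ge\sigma n$, then some edge with a colour in $Y$ joins $X$ to an anchor.
\end{enumerate}
\end{claim}

\begin{proof}
If $\alpha<100$, choose $\sigma\le\beta$, depending only on $\beta$, so that $\tau:=2ed\sigma/(k\alpha)\le1/4$. If $\alpha\ge100$, then $\tau=4e/\alpha\le1/4$ as well. For $|X|=|Y|=m$, the number of edges counted in (E1) is binomial with mean at most $dm^2/c$. Writing $x_m=m/(\sigma n)$, the probability that (E1) fails is therefore at most
\[
\sum_{m\le\sigma n}\binom nm\binom cm\left(\frac{2edm}{kc}\right)^{km/2}\le\sum_{m\le\sigma n}\left(\frac{e^2\alpha}{\sigma^2x_m^2}(\tau x_m)^{k/2}\right)^m\le\sum_{m\le\sigma n}\left(\frac{x_m}2\right)^m=o(1).
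\]
Here we used that $k$ is large and that $\alpha\tau$ is bounded.

Whp there are at least $\pi n/2$ anchors. Given the anchors, a fixed pair $X,Y$ violates (E2) with probability at most $\exp(-\sigma^2\pi dn/(5\alpha))$. For large $d$ this is $o(2^{-n-c})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dense}]
If $\alpha\ge2$, then by \eqref{e:B} every selection has $|B_R|+|F|\ge n\ge|A_R|+u(F)$. So $\Psi_\theta\ge\Psi_0$, and hence $\min_\theta\psi_\theta=\psi_0$. By Claim~\ref{c:flat}, $\rho=\min_\theta\psi_\theta$ in all cases. The upper bound on $T$ is now given by Lemma~\ref{l:upper}.

For the lower bound, let $\delta>0$ and take $\ell$ from Proposition~\ref{p:merge}. Choose $R$ so large that whp $\min_\theta\Psi_\theta\ge(\rho-\delta)n$ and $|Z_{R+1}\setminus Z_R|\le\delta n/\ell$. For the rest of the proof we write $(A,B)$ for the core $(A_R,B_R)$ of $G$.

\medskip\noindent\textbf{Choosing the dirty edges.}
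By Claim~\ref{c:blocks} and Lemma~\ref{l:local} there is an $M$ such that whp all but $\delta n$ dirty edges lie in acyclic blocks with at most $M$ edges. We use only these blocks. By \eqref{e:Psi} and the minimax theorem, there is a random selection $F$ in them for which both $|A|+\E u(F)$ and $|B|+\E|F|$ are at least $(\rho-2\delta)n$. These expectations depend only on the distribution of $F$ in each block, so we may assume that different blocks are independent. Then $u(F)$ and $|F|$ have variance $O(n)$, and so we can fix a selection $F$ with
\begin{equation}\label{e:F}
\min\{|A|+u(F),\ |B|+|F|\}\ge(\rho-3\delta)n .
\end{equation}

The graph $F$ is a forest, and each of its components meets $A$. Choose a \emph{representative} in $A$ from each component, and let $A'$ consist of the representatives together with $A\setminus V(F)$. Since $F$ has $|V(F)|-|F|$ components, $|A'|=|A|+u(F)-|F|$.

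Choose $S\subseteq A'$ of size $\min\{|A'|,|B|\}$ containing all representatives and all anchors in $A'$. This is possible by \eqref{e:B}: if $\alpha\ge100$ we take $S=A'$, and otherwise there are at most $\beta n/8$ representatives and $(\beta/2+o(1))n$ anchors. By \eqref{e:F},
\begin{equation}\label{e:S}
|S\cup V(F)|=|S|+|F|\ge(\rho-3\delta)n .
\end{equation}

\medskip\noindent\textbf{Choosing the clean edges.}
Let $\Gamma$ be the bipartite graph between $S$ and $B$ in which $v$ is adjacent to $i$ if some edge of colour $i$ joins $v$ to an anchor. Let $X\subseteq S\setminus Z_{R+1}$, and let $Y$ be its neighbourhood in $\Gamma$. We claim that
\begin{equation}\label{e:hall}
|Y|\ge|X|-|B\cap Z_{R+1}| .
\end{equation}
By (D1), at least $k|X|/2$ edges have an end in $X$ and a colour in $Y$. If $|X|\le\sigma n$, then (E1) gives $|Y|\ge|X|$.

Otherwise $\alpha<100$, and (E2) shows that $Y'=B\setminus(Y\cup Z_{R+1})$ has size less than $\sigma n$. By (D2), each colour in $Y'$ appears on at least $k$ edges whose ends are anchors in $A\setminus V(F)$. These ends lie in $S$ and are adjacent to that colour in $\Gamma$, so they lie in $S\setminus X$. Hence (E1) gives $|S\setminus X|\ge|Y'|$. It follows that
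\[
|X|\le|S|-|Y'|\le|B|-|Y'|\le|Y|+|B\cap Z_{R+1}|,
\]
which proves \eqref{e:hall}. By the defect form of Hall's theorem, $\Gamma$ has a matching covering all but at most $|Z_{R+1}\setminus Z_R|\le\delta n/\ell$ vertices of $S$.

\medskip\noindent\textbf{Assembling the tree.}
For each matched vertex of $S$, add to $F$ an edge of the matched colour joining it to an anchor. The added edges are clean, so their ends lie in $A$, and every anchor in $A$ lies in $S\cup V(F)$. We thus obtain a rainbow graph $H$ on the vertex set $S\cup V(F)$.

Every component of the forest $(S\cup V(F),F)$ contains exactly one vertex of $S$. So a component of $H$ in which all vertices of $S$ are matched has as many edges as vertices, and contains a cycle. Hence at most $\delta n/\ell$ components of $H$ are trees. The components of order at most $\ell$ therefore contain at most $\delta n+o(n)$ vertices. By \eqref{e:S} and Proposition~\ref{p:merge}, whp $T\ge(\rho-6\delta)n$.
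\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume that $\beta<1$. Theorem~\ref{t:dense} covers the case $d\ge d_0$. As $\alpha\to\infty$, the left-hand side of \eqref{e:cond} tends to $d(1-\gamma(d))<1$, uniformly for $d\in[1+\beta,d_0]$. So for sufficiently large $K\ge\max\{d_0,2\}$, the remaining cases follow from Theorem~\ref{t:many}.
\end{proof}

\section{Obstructions}\label{s:obs}

\begin{proof}[Proof of Theorem \ref{t:gap}]
A \emph{trap} consists of two paths $vxz$ and $v'x'z'$ with the following properties. The vertices $x,x'$ have degree two and $z,z'$ have degree one. The edges $vx$ and $v'x'$ share a colour which appears nowhere else, and the edges $xz$ and $x'z'$ are solitary.

With positive probability, the root colour of $\TT$ is the repeated colour of a trap in which $v$ and $v'$ lie in infinite components. By Lemmas~\ref{l:local} and~\ref{l:giant}(\ref{i:small}) there is therefore a $\zeta>0$ such that whp $L_1$ contains at least $2\zeta n$ traps. Different traps have disjoint pairs $\{z,z'\}$.

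Whp a largest rainbow tree lies in $L_1$ and has at least three vertices. If it contained both $z$ and $z'$, it would contain both $vx$ and $v'x'$. So for every trap it misses a vertex of $L_1$, and with it the colour of a solitary edge of $L_1$. Hence $T\le|V(L_1)|-2\zeta n$ and $T-1\le c(L_1)-2\zeta n$.
\end{proof}

The proof of Proposition~\ref{p:mono} uses the fact that extra colours can make a random colouring less likely to be proper. This phenomenon is known from work on chromatic polynomials, see Seymour \cite{Se}.

\begin{proof}[Proof of Proposition \ref{p:mono}]
Let $q$ be a large prime and $r=q^2$. Let $G$ be the bipartite graph between two copies of $\mathbb F_q^2$ in which the point $(x_1,x_2)$ is adjacent to the line $(a_1,a_2)$ if $x_2=a_1x_1+a_2$. Partition its edges into $r$ classes of size $q$ according to the pair $(x_1,a_1)$.

Two points with different $x_1$ lie on a common line, and two lines with different $a_1$ meet. So two edges from different classes are at distance at most two and, as $G$ is connected, lie in a common tree of order five. For two edges of the same class, the points have no common line, the lines are parallel, and neither point is on the other line. So these edges are at distance at least three, and lie in no common tree of order five.

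Hence all trees of order five are rainbow if and only if no colour appears in two classes. With $r$ colours this has probability $r!\,r^{-qr}$. With $r+1$ colours at most one class can use two colours, and the probability is
\[
(r+1)!\,\big(1+r(2^{q-1}-1)\big)(r+1)^{-qr}.
\]
The ratio of the second probability to the first is at most $(r+1)r\,2^{q}(1+1/r)^{-qr}$. This tends to zero as $q\to\infty$, since $(1+1/r)^r\to e>2$.
\end{proof}

\section{Discussion}\label{s:disc}
Theorem~\ref{t:main} does not cover the case in which $\alpha$ and $d$ are both of moderate size, and its constant $K$ grows as $\alpha\to0$ or $d\to1$. In the uncovered range we have shown that $T$ is concentrated, but not that $\E T/n$ converges. Our evaluation of the limit needs the clusters to be finite. This is a stronger requirement than convergence of the recursion \eqref{e:rec}, so the formula may well hold more widely.

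\begin{question}
Is it true that whp $T=(\Phi_0+o(1))n$ for all $\alpha\ge2$ and all $d>1$?
\end{question}

For large $d$ and $\alpha<2$, Claim~\ref{c:flat} expresses $\Phi_\theta$ as an affine function plus an average of the convex piecewise linear functions $\opt_\theta(\cC)$. Their corners depend on the cluster, which suggests that the passage from a shortage of colours to a shortage of vertices may not be a single transition.

\begin{question}
For fixed large $d$, does $\rho$ fail to be analytic at infinitely many values of $\alpha$?
\end{question}

Finally, it is shown in \cite{CDEM} that for large $d$ there is whp a rainbow cycle of length close to $\min\{n,c\}$. It would be interesting to have a counterpart of Theorem~\ref{t:main} for the longest rainbow cycle. The upper bound should adapt, but our lower bound relies on Hall's theorem, and for cycles the corresponding step is a matching problem in a hypergraph.

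\begin{thebibliography}{99}

\bibitem{Al} D. Aldous. Percolation-like scaling exponents for minimal paths and trees in the stochastic mean field model. \emph{Proc. R. Soc. A}, 461:825--838, 2005.

\bibitem{AL} D. Aldous and R. Lyons. Processes on unimodular random networks. \emph{Electron. J. Probab.}, 12:1454--1508, 2007.

\bibitem{An} M. Anastos. A note on long cycles in sparse random graphs. arXiv:2105.13828.

\bibitem{AF} M. Anastos and A. Frieze. A scaling limit for the length of the longest cycle in a sparse random graph. \emph{J. Combin. Theory Ser. B}, 148:184--208, 2021.

\bibitem{BF} D. Bal and A. Frieze. Rainbow matchings and Hamilton cycles in random graphs. \emph{Random Structures Algorithms}, 48:503--523, 2016.

\bibitem{Ba} M. Bayati, C. Borgs, A. Braunstein, J. Chayes, A. Ramezanpour and R. Zecchina. Statistical mechanics of Steiner trees. \emph{Phys. Rev. Lett.}, 101:037208, 2008.

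\bibitem{BeF} T. Bell and A. Frieze. Giant rainbow trees in sparse random graphs. arXiv:2308.14141.

\bibitem{BJR} B. Bollob\'as, S. Janson and O. Riordan. The phase transition in inhomogeneous random graphs. \emph{Random Structures Algorithms}, 31:3--122, 2007.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{CDEM} O. Cooley, T. A. Do, J. Erde and M. Missethan. The emergence of a giant rainbow component. arXiv:2210.11972.

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi. On the evolution of random graphs. \emph{Publ. Math. Inst. Hungar. Acad. Sci.}, 5:17--61, 1960.

\bibitem{FK} A. Ferber and M. Krivelevich. Rainbow Hamilton cycles in random graphs and hypergraphs. In \emph{Recent Trends in Combinatorics}, pages 167--189. Springer, 2016.

\bibitem{FM} A. Frieze and B. D. McKay. Multicolored trees in random graphs. \emph{Random Structures Algorithms}, 5:45--56, 1994.

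\bibitem{vdH} R. van der Hofstad. \emph{Random Graphs and Complex Networks, Volume 2}. Cambridge University Press, 2024.

\bibitem{LM} M. J. Luczak and C. McDiarmid. Bisecting sparse random graphs. \emph{Random Structures Algorithms}, 18:31--38, 2001.

\bibitem{MM} M. M\'ezard and A. Montanari. \emph{Information, Physics, and Computation}. Oxford University Press, 2009.

\bibitem{Se} P. Seymour. Two chromatic polynomial conjectures. \emph{J. Combin. Theory Ser. B}, 70:184--196, 1997.

\end{thebibliography}

\end{document}
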